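# QUARK MIXING AT THE YUKAWA FIXED POINT IN SUSY GUTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The infrared fixed point of the Yukawa couplings in the minimal supersymmetric standard model is shown to extend to the CKM matrix. At one loop every full-rank texture that violates CP is driven to the same anti-diagonal mixing matrix, and the six vanishing elements scale with the common exponent $4\sqrt{11}/89$. A corresponding result for flavor-symmetric fixed points is proved at any order of perturbation theory.

&nbsp;

A unified theory can predict a low-energy parameter through a symmetry at the GUT scale $M_G$, or through an infrared fixed point that erases the boundary value. The top quark Yukawa coupling is the standard example of the second mechanism$^{1}$. Barger, Berger and Ohmann$^{2}$ use it to obtain $m_t\simeq(192\ {\rm GeV})\sin\beta$ in the minimal supersymmetric standard model (MSSM). They assign no fixed point to the mixing angles, which they describe by a scaling law$^{3,4}$. For one heavy generation with small mixing, $W_1=|V_{cb}|^2,|V_{ub}|^2,|V_{ts}|^2,|V_{td}|^2$ and the CP-violating parameter $J$ obey

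$$\frac{dW_1}{d\ln\mu}=-\frac{W_1}{8\pi^2}\left(\lambda_t^2+\lambda_b^2\right).\tag{1}$$

For given mixing at $M_G$, this law makes $|V_{cb}|$ grow without bound as $\lambda_t(M_G)\to\infty$. It therefore cannot describe the fixed point itself.

Fixed points with several large Yukawa couplings have been studied for heavy families$^{5}$ and for systems without flavor mixing$^{6}$. Alkofer et al.$^{7}$ found that the six permutation matrices are stationary under the one-loop running of $V$ in the standard model, where the identity is the infrared attractive one. Dolan$^{8}$ analyzed their linear stability and showed that they remain stationary to all orders. These stability analyses are local and take the masses as given. They do not apply where masses become degenerate, because the beta functions of $V$ have poles there. Such poles are known to drive neutrino mixing to fixed points$^{9}$. Here the masses and mixings are evolved together from arbitrary initial values, and the limit of $V$ is determined.

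Let $H_u=UU^\dagger$, $H_d=DD^\dagger$ and $H_e=EE^\dagger$ be the squared Yukawa matrices, and let $s=\ln(M_G/\mu)/8\pi^2$. The one-loop MSSM equations are

$$\begin{aligned}
dH_u/ds&=(G_u-3{\rm Tr}H_u)H_u-3H_u^2-\tfrac12\{H_d,H_u\},\\
dH_d/ds&=(G_d-3{\rm Tr}H_d-{\rm Tr}H_e)H_d-3H_d^2-\tfrac12\{H_u,H_d\},\\
dH_e/ds&=(G_e-3{\rm Tr}H_d-{\rm Tr}H_e)H_e-3H_e^2,
\end{aligned}\tag{2}$$

where $G_f=\sum_ic_i^fg_i^2$ with $c^u=(\frac{13}{15},3,\frac{16}3)$, $c^d=(\frac7{15},3,\frac{16}3)$ and $c^e=(\frac95,3,0)$. We work on an interval of $s$ where the gauge couplings are finite. Positivity and rank are preserved, and $d\,{\rm Tr}H_f/ds\le G_f{\rm Tr}H_f$, so solutions exist on the whole interval. As for the top quark alone, the fixed point is the limit of large couplings at $M_G$. Quarks are always labeled in order of mass.

**(I)** *Let $H_f(0)=\Lambda\hat H_f$, where the $\hat H_f$ are any positive definite $3\times3$ matrices with $\det[\hat H_u,\hat H_d]\ne0$. At each $s>0$, as $\Lambda\to\infty$,*

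$$H_f(s)\to\rho_f(s)\,\mathbf 1,\qquad |V(s)|\to V^{\rm rev}=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.\tag{3}$$

*The six elements $V_{ud},V_{us},V_{cd},V_{cb},V_{ts},V_{tb}$ and $J$ satisfy*

$$|V_{i\alpha}|=\Theta_{i\alpha}\,w(s)\Lambda^{-\nu}[1+o(1)],\qquad |J|=\Theta_J\,w(s)^3\Lambda^{-3\nu}[1+o(1)],\qquad \nu=\frac{4\sqrt{11}}{89}.\tag{4}$$

*The constants $\Theta$ are nonzero and depend only on the $\hat H_f$. The positive functions $\rho_f$ and $w$ depend only on the gauge couplings.*

The determinant condition says that the boundary values violate CP$^{10}$. No hierarchy, small angle or genericity is assumed. We derive the fixed point of the Yukawa couplings first and that of the mixing afterwards.

Fix a final scale $s_1>0$ and put

$$h_f=(s+1/\Lambda)H_f,\qquad \sigma=\ln(1+\Lambda s),\qquad \sigma_\Lambda=\ln(1+\Lambda s_1).$$

A dot denotes $d/d\sigma$, $|\cdot|$ is the Frobenius norm, and $k$ denotes constants independent of $\Lambda\ge1$. Then $h_f(0)=\hat H_f$, and the $h_f$ obey Eq. (2) in the variable $\sigma$ with $G_f$ replaced by $1+\gamma_f$, where

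$$0\le\gamma_f=(s+1/\Lambda)G_f\le ke^{\sigma-\sigma_\Lambda}.$$

We call the solution with $\gamma_f=0$ the gaugeless trajectory. It is independent of $\Lambda$ and is defined for all $\sigma\ge0$. The gaugeless equations have the stationary point $h_f=x_f^*\mathbf 1$, where $Kx^*=(1,1,1)$ and

$$K=\begin{pmatrix}12&1&0\\1&12&3\\0&9&6\end{pmatrix},\qquad x^*=\left(\frac7{89},\frac5{89},\frac{22}{267}\right).\tag{5}$$

This point attracts every texture. To see this we use a matrix version of the Volterra function of population dynamics$^{11}$,

$$\Phi=\sum_fn_f\,{\rm Tr}\left[h_f-x_f^*-x_f^*\ln(h_f/x_f^*)\right],\qquad n=(3,3,1).\tag{6}$$

With $\eta_f=h_f-x_f^*\mathbf 1$ the equations read $\dot h_f=\frac12\{h_f,X_f\}$, where

$$\begin{aligned}
X_u&=\gamma_u-3{\rm Tr}\,\eta_u-3\eta_u-\eta_d,\\
X_d&=\gamma_d-3{\rm Tr}\,\eta_d-{\rm Tr}\,\eta_e-3\eta_d-\eta_u,\\
X_e&=\gamma_e-3{\rm Tr}\,\eta_d-{\rm Tr}\,\eta_e-3\eta_e .
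\end{aligned}$$

Hence $\dot\Phi=\sum_fn_f{\rm Tr}(\eta_fX_f)$, which is

$$\begin{aligned}
\dot\Phi={}&-9({\rm Tr}\,\eta_u)^2-(3{\rm Tr}\,\eta_d+{\rm Tr}\,\eta_e)^2-3{\rm Tr}(\eta_u+\eta_d)^2\\
&-6{\rm Tr}\,\eta_u^2-6{\rm Tr}\,\eta_d^2-3{\rm Tr}\,\eta_e^2+\sum_fn_f\gamma_f{\rm Tr}\,\eta_f\\
\le{}&-2|\eta|^2+ke^{2(\sigma-\sigma_\Lambda)}.
\end{aligned}\tag{7}$$

Thus $\Phi$ is bounded uniformly in $\Lambda$, and the $h_f$ stay in a compact set of positive definite matrices. On that set $\Phi$ lies between two positive multiples of $|\eta|^2$. Integrating Eq. (7) then gives

$$|\eta|\le k\left(e^{-\epsilon\sigma}+e^{\sigma-\sigma_\Lambda}\right)\tag{8}$$

for some $\epsilon>0$ independent of $\Lambda$. The second term is absent on the gaugeless trajectory.

Next write $h_f=x_f(1+\delta_f)$ with $\delta_f$ traceless, and let $\langle\cdot\rangle=\frac13{\rm Tr}$. Equation (2) gives

$$\dot\delta_u=-3x_u\left[\delta_u+\delta_u^2-\langle\delta_u^2\rangle(1+\delta_u)\right]-x_d\left[\delta_d+\tfrac12\{\delta_u,\delta_d\}-\langle\delta_u\delta_d\rangle(1+\delta_u)\right].\tag{9}$$

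The equation for $\delta_d$ follows from $u\leftrightarrow d$, and that for $\delta_e$ has only the first bracket, with $u\to e$. The linear part of the equation for $\delta=(\delta_u,\delta_d)$ is $-M(x)\delta$, with

$$M(x)=\begin{pmatrix}3x_u&x_d\\x_u&3x_d\end{pmatrix}.\tag{10}$$

The eigenvalues of $M_*=M(x^*)$, and the eigenvector belonging to the smaller one, are

$$\kappa_\pm=\frac{18\pm2\sqrt{11}}{89},\qquad a^-=(1,-r_*),\qquad r_*=\frac{3+2\sqrt{11}}5 .\tag{11}$$

The exponent in Eq. (4) is $\nu=\kappa_+-\kappa_-$.

We shall use Gronwall's inequality in the following form. If a constant matrix $M$ is diagonalizable with real eigenvalues $\ge\kappa$, and $\dot v=(-M+R)v$, then for $\sigma\ge\sigma_0$

$$|v(\sigma)|\le k|v(\sigma_0)|\exp\Big[-\kappa(\sigma-\sigma_0)+k\int_{\sigma_0}^\sigma|R|\Big].\tag{12}$$

Equation (9) has this form with $M=M_*$ and $|R|\le k|\eta|$. By Eq. (8), $\int|R|$ is bounded uniformly in $\Lambda$. Therefore $|\delta|\le ke^{-\kappa_-\sigma}$, and in the same way $|\delta_e|\le ke^{-3x_e^*\sigma}$.

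On compact subsets of $(0,s_1]$ the $H_f$ and their derivatives are bounded uniformly in $\Lambda$. Every sequence $\Lambda\to\infty$ therefore has a locally uniformly convergent subsequence. By the bounds just obtained, its limit is $\rho_f\mathbf 1$ with

$$\frac{d\rho_f}{ds}=\rho_f\left[G_f-(K\rho)_f\right],\qquad s\rho_f=x_f^*+O(s).\tag{13}$$

This problem has only one solution. The difference $v$ of two solutions for $s\rho$ obeys $dv/d\ln s=[-{\rm diag}(x^*)K+O(s)]v$. Since ${\rm diag}(n)K$ is symmetric and positive definite, ${\rm diag}(x^*)K$ is diagonalizable with positive eigenvalues. Equation (12), started from $s\to0$, then gives $v=0$. This proves the first half of Eq. (3).

The masses become degenerate in this limit, so the mixing is decided by the way in which $\delta$ vanishes. The essential input is that the commutator scales exactly. If $\alpha_u,\alpha_d$ denote the scalar coefficients in parentheses in Eq. (2), then

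$$\frac d{ds}[H_u,H_d]=(\alpha_u+\alpha_d)[H_u,H_d]-\tfrac72\big\{H_u+H_d,[H_u,H_d]\big\}.$$

The resulting multiplicative evolution of the determinant is known from the standard model$^{12}$. For $C=[\delta_u,\delta_d]$ we obtain

$$\dot C=-\left[{\rm Tr}M(x)-\chi\right]C-\tfrac72\{x_u\delta_u+x_d\delta_d,C\},\qquad \frac d{d\sigma}\det C=-3\left[{\rm Tr}M(x)-\chi\right]\det C,\tag{14}$$

where $\chi=3x_u\langle\delta_u^2\rangle+3x_d\langle\delta_d^2\rangle+(x_u+x_d)\langle\delta_u\delta_d\rangle$. If $u_i,d_i$ are the eigenvalues of $\delta_u,\delta_d$, Jarlskog's identity$^{10}$ reads

$$|\det C|=2|J|\prod_{i<j}|u_i-u_j|\,|d_i-d_j| .\tag{15}$$

Since $\det C$ never vanishes, the quark masses never cross and $V$ is defined at every scale.

The next statement is the central step. We give it in a form that will also serve beyond one loop.

**(L)** *Let a pair $\delta$ of traceless Hermitian $3\times3$ matrices solve $\dot\delta=F(\sigma,\delta)$ for $\sigma\ge0$. Suppose that $F$ and $\partial_\delta F$ are continuous, that $F(\sigma,0)=0$, and that $F$ is covariant under $\delta\to\Omega\delta\Omega^\dagger$ for unitary $\Omega$. Let $M$ be a real $2\times2$ matrix with eigenvalues $0<\kappa_-<\kappa_+$ and eigenvectors $a^-,a^+$. Assume that*

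*(a) the supremum of $|\partial_\delta F(\sigma,\delta')+M|$ over $|\delta'|\le|\delta(\sigma)|$ is integrable in $\sigma$;*

*(b) $e^{3(\kappa_++\kappa_-)\sigma}|\det C|$ is bounded below by a positive constant.*

*Then, as $\sigma\to\infty$,*

$$\delta_f=e^{-\kappa_-\sigma}\left[a_f^-A+o(1)\right],\qquad C=e^{-(\kappa_++\kappa_-)\sigma}\left[\Gamma+o(1)\right].\tag{16}$$

*The Hermitian matrix $A$ has three distinct eigenvalues $A_i$. In its eigenbasis every off-diagonal element of $\Gamma$ is nonzero.*

The proof uses Levinson's theorem$^{13}$. If $M$ is constant and diagonalizable, with real eigenvalues $\kappa_j$ and eigenvectors $b_j$, and $R$ is integrable, then $\dot v=(-M+R)v$ has a basis of solutions $e^{-\kappa_j\sigma}[b_j+o(1)]$.

By (a) and the mean value formula, $\delta$ obeys such a linear equation. This gives the first part of Eq. (16) for some traceless Hermitian $A$, possibly zero.

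Now let $\Omega$ commute with $A$. By covariance $\Omega\delta\Omega^\dagger$ is a second solution with the same $A$. The difference $\delta-\Omega\delta\Omega^\dagger$ also obeys a linear equation of Levinson's type, and its $e^{-\kappa_-\sigma}$ term vanishes. Hence, if $\bar\delta$ is the average of $\Omega\delta\Omega^\dagger$ over any finite group commuting with $A$,

$$\zeta_f\equiv\delta_f-\bar\delta_f=e^{-\kappa_+\sigma}\left[a_f^+B+o(1)\right]\tag{17}$$

for some matrix $B$. When $\bar\delta_u$ and $\bar\delta_d$ are both diagonal,

$$C=[\bar\delta_u,\zeta_d]+[\zeta_u,\bar\delta_d]+[\zeta_u,\zeta_d].\tag{18}$$

Suppose that $A$ has a repeated eigenvalue, so that $A={\rm diag}(A_1,A_1,A_3)$. Take the group generated by ${\rm diag}(1,-1,1)$ and the exchange of the first two axes. Each $\bar\delta_f$ is then diagonal with its first two entries equal. The first two terms of Eq. (18) therefore vanish in the upper $2\times2$ block. That block of $C$ is $O(e^{-2\kappa_+\sigma})$, and every other entry is $O(e^{-(\kappa_++\kappa_-)\sigma})$. Each term of a $3\times3$ determinant contains an entry of the upper block, so

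$$\det C=O\!\left(e^{-3(\kappa_++\kappa_-)\sigma}\,e^{-(\kappa_+-\kappa_-)\sigma}\right).$$

This contradicts (b). The eigenvalues of $A$ are therefore distinct.

Finally take the group of diagonal sign matrices in the eigenbasis of $A$. Equations (17) and (18) give the second part of Eq. (16), with

$$\Gamma=(a_u^-a_d^+-a_d^-a_u^+)[A,B].$$

This matrix is anti-Hermitian with zero diagonal, so $\det\Gamma=\Gamma_{12}\Gamma_{23}\Gamma_{31}+\Gamma_{13}\Gamma_{32}\Gamma_{21}$. By (b) the determinant is nonzero, and so is each $\Gamma_{ij}$ with $i\ne j$. This proves (L).

The mixing follows from the asymptotic forms of $\delta$ and $C$. Suppose that, after rescaling, $\delta_u$ and $\delta_d$ tend to nonzero multiples of $A$ and $C$ tends to $\Gamma$. Label the eigenvectors of $\delta_u$ and $\delta_d$ by the eigenvector of $A$ which they approach. Their overlap matrix $\tilde V$ then tends to $\mathbf 1$, up to phases. In the eigenbasis of $\delta_u$ we have, for $i\neq l$ and $i\ne j$,

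$$(\delta_d)_{il}=\frac{C_{il}}{u_i-u_l},\qquad \left[d_j-(\delta_d)_{ii}\right]\tilde V_{ij}=\sum_{l\ne i}(\delta_d)_{il}\tilde V_{lj}.$$

The term $l=j$ dominates the sum, so

$$|\tilde V_{ij}|=\frac{|C_{ij}|}{|u_i-u_j|\,|d_i-d_j|}\,[1+o(1)].\tag{19}$$

If the two multiples of $A$ have the same sign, the mass orderings agree and $|V|\to\mathbf 1$. If they have opposite signs, the orderings are opposite and $|V|\to V^{\rm rev}$.

The gaugeless trajectory satisfies the hypotheses of (L). Here $F$ is the right side of Eq. (9), with $x_f(\sigma)$ regarded as given functions, and $M=M_*$. Condition (a) follows from Eq. (8), and (b) from Eqs. (8) and (14). This defines $A$ and $\Gamma$ in terms of the $\hat H_f$ alone.

It remains to restore the gauge couplings. Define $p=(p_u,p_d)$ and $q$ by

$$\frac{dp}{ds}=-M(\rho)\,p,\qquad \frac{dq}{ds}=-3(\rho_u+\rho_d)\,q,\tag{20}$$

with $s^{\kappa_-}p\to a^-$ and $s^{\kappa_++\kappa_-}q\to1$ as $s\to0$. These conditions have a unique solution. Indeed $\tilde p=s^{\kappa_-}p$ obeys $d\tilde p/d\ln s=[\kappa_--M_*+O(s)]\tilde p$, whose forward propagator is bounded on $(0,s_1]$ by Eq. (12). This gives uniqueness. It also shows that the solutions with $\tilde p(s_0)=a^-$ converge as $s_0\to0$. The function $q$ is obtained by quadrature. We claim that

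$$\delta_f(s_1)=\Lambda^{-\kappa_-}\left[p_f(s_1)A+o(1)\right],\qquad C(s_1)=\Lambda^{-\kappa_+-\kappa_-}\left[q(s_1)\Gamma+o(1)\right].\tag{21}$$

The vector $v=e^{\kappa_-\sigma}\delta$ obeys $\dot v=(\kappa_--M_*+R)v$, with $|R|$ bounded by a multiple of the right side of Eq. (8). Divide $[0,\sigma_\Lambda]$ at $\sigma_0$ and $\sigma_\Lambda-\sigma_0$, and take $\Lambda\to\infty$ first and $\sigma_0\to\infty$ afterwards.

On the first interval $\gamma_f\to0$, so $v(\sigma_0)$ tends to its gaugeless value, which in turn tends to $a^-A$. On the middle interval $\int|R|\le k(e^{-\epsilon\sigma_0}+e^{-\sigma_0})$, and the flow with $R=0$ is bounded and leaves $a^-A$ unchanged. Hence $v(\sigma_\Lambda-\sigma_0)\to a^-A$ as well. On the last interval $\delta\to0$ and $x_f\to s\rho_f$, so the equation tends to that of $\tilde p$. Its bounded propagator gives $v(\sigma_\Lambda)\to\tilde p(s_1)A$.

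Since $e^{\sigma_\Lambda}=\Lambda s_1[1+o(1)]$, this is the first part of Eq. (21). The same three steps applied to $e^{(\kappa_++\kappa_-)\sigma}C$, using Eq. (14), give the second part.

The pair $(p_u,-p_d)$ starts positive and obeys a linear system with positive off-diagonal coefficients. Hence $p_u>0>p_d$ at every scale, and $|V|\to V^{\rm rev}$. Inserting Eq. (21) into Eqs. (19) and (15) gives Eq. (4), with

$$w=\frac q{|p_up_d|},\qquad \Theta_{ij}=\frac{|\Gamma_{ij}|}{(A_i-A_j)^2},\qquad \Theta_J=\frac{|\det\Gamma|}{2\prod_{i<j}(A_i-A_j)^2}.\tag{22}$$

For $A_1<A_2<A_3$ the index $i$ runs over $u,c,t$ and the index $j$ over $b,s,d$. This completes the proof of (I).

The scaling law at the fixed point follows from Eq. (20). Let $r=-p_d/p_u$, and let $W$ be the leading term of any of the six small $|V_{i\alpha}|^2$, or of $|J|^{2/3}$. Then

$$\frac{dW}{d\ln\mu}=\frac W{4\pi^2}\left(\rho_d\,r+\frac{\rho_u}r\right),\qquad \frac{dr}{ds}=\rho_u+3(\rho_u-\rho_d)\,r-\rho_d\,r^2,\tag{23}$$

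with $r\to r_*$ as $s\to0$. This is the counterpart of Eq. (1). It covers all three mixing angles, including the one between the lighter generations. Equation (21) also shows that the up and down spectra become mirror images: the ratios $(m_t^2-m_c^2)/(m_c^2-m_u^2)$ and $(m_s^2-m_d^2)/(m_b^2-m_s^2)$ have the same limit.

For $N\ge2$ generations the reversal holds for all positive textures outside a closed set of measure zero. Equation (7) is unchanged, and the values in Eqs. (4) and (5) become

$$x^*=\frac{(6N+3,\ 4N+3,\ 6N+4)}{18N^2+31N+12},\qquad \nu=\frac{2\sqrt{33N^2+30N+9}}{18N^2+31N+12}.\tag{24}$$

Levinson's theorem still defines $A$, and the equation for $C$ defines $\Gamma$, so Eq. (21) holds. The small elements are $\Lambda^{-\nu}[w\Theta_{ij}+o(1)]$ whenever $A$ is nondegenerate. Only this last condition needs a new argument.

Near the stationary point, a first variation $(\Delta x,\Delta\delta)$ of the gaugeless trajectory decays exponentially and obeys

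$$\Delta\dot\delta=(-M_*+R)\Delta\delta+O(|\delta||\Delta x|).$$

The $a^-$ component of $e^{\kappa_-\sigma}\Delta\delta$ therefore converges locally uniformly, and $A$ is a $C^1$ function of the initial data. At the stationary point its differential maps $a^-X$ to $X$ for every traceless Hermitian $X$, so it is onto there and nearby. Every trajectory enters this neighborhood, and $A(\hat H)=e^{\kappa_-\sigma}A(h(\sigma))$. The differential is thus onto everywhere. The degenerate matrices form a closed set of measure zero, and so does their preimage.

The reversal does not depend on all generations being heavy. It also occurs in the hierarchical setting of Eq. (1).

**(II)** *For three generations let $H_f(0)=\Lambda\hat H_f+\varepsilon L_f$, where the $\hat H_f\ge0$ have rank one and the $L_f$ are positive definite. Suppose that the angle $\theta$ between the ranges of $\hat H_u$ and $\hat H_d$ satisfies $0<\theta<\pi/2$. If $\varepsilon\to0$ and then $\Lambda\to\infty$, then $|V(s)|\to V^{\rm rev}$ at each $s>0$.*

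At $\varepsilon=0$ the matrices keep rank one, $\cos\theta=|V_{tb}|$, and Eq. (2) becomes

$$\begin{aligned}
\frac{d\ln\lambda_t^2}{ds}&=G_u-6\lambda_t^2-\lambda_b^2\cos^2\theta,&\quad \frac{d\ln\lambda_b^2}{ds}&=G_d-6\lambda_b^2-\lambda_\tau^2-\lambda_t^2\cos^2\theta,\\
\frac{d\ln\lambda_\tau^2}{ds}&=G_e-4\lambda_\tau^2-3\lambda_b^2,&\quad \frac{d\ln\tan^2\theta}{ds}&=\lambda_t^2+\lambda_b^2 .
\end{aligned}\tag{25}$$

The last equation is the finite-angle form of Eq. (1), and is contained in Babu's equations$^{3}$.

Put $I_f=\int_0^s\lambda_f^2\,ds'$. Compare each $\lambda_f^2$ with the solution of $dy/ds=y(\max G_f-my)$, where $m=6,6,4$ for $t,b,\tau$. This shows that $\lambda_f^2(s)=O(1)$ and $I_f\le m^{-1}\ln\Lambda+O(1)$. Integrating the first two of Eqs. (25) gives

$$6I_t+I_b\ge\ln\Lambda-O(1),\qquad 6I_b+I_t+I_\tau\ge\ln\Lambda-O(1).$$

Hence $I_t\ge\frac5{36}\ln\Lambda-O(1)$ and $I_b\ge\frac7{72}\ln\Lambda-O(1)$. Both diverge, and $\theta\to\pi/2$.

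For the light quarks write $H_f=H_f^0+\varepsilon H_f^1+\dots$. The light up states are the eigenvectors of $H_u^1$ restricted to the kernel of $H_u^0$. By Eq. (2), solutions of $d\psi/ds=\frac12H_d^0\psi$ that start in this kernel remain in it, and any two of them satisfy

$$\frac d{ds}\left(\psi^\dagger H_u^1\psi'\right)=\alpha_u\,\psi^\dagger H_u^1\psi'.$$

One solution is the constant unit vector $\psi_0$ orthogonal to both heavy states. A second is orthogonal to $\psi_0$, and its norm grows by the factor $1/z=\exp(\frac12\int\lambda_b^2\sin^2\theta\,ds')$. In the corresponding orthonormal basis, the light up matrix is proportional to ${\rm diag}(1,z)\,L\,{\rm diag}(1,z)$, where $L$ is the initial restriction of $L_u$.

Since $\theta$ increases and $I_b\to\infty$, we have $z\to0$. The charm state therefore tends to $\psi_0$. So does the strange state, by the same argument with $I_t$. Thus $|V_{cs}|\to1$ and $V_{tb}\to0$, and unitarity gives (II).

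The limit $\Lambda\to\infty$ is a one-loop construction, but the mechanism behind (I) holds at every order. Consider a three-generation theory in which $U$ and $D$ are the only sources of quark flavor and CP violation, with its equations truncated at any loop order. The beta functions of $H_u$ and $H_d$ are polynomials in these matrices and their traces, with real coefficients$^{8,14}$. Collect $x_u$, $x_d$ and the other flavor singlets in a vector $y$, rescaled if necessary so that the fixed point is at finite $y$. We take the equations in the autonomous form $\dot\delta=F(y,\delta)$. Here $F$ is polynomial in $\delta$, is $C^1$ in $y$, and is covariant under unitary transformations and complex conjugation. Covariance gives $F(y,0)=0$, and by Schur's lemma the linear part is $-M(y)\delta$ for a real $2\times2$ matrix $M(y)$.

**(III)** *Let a trajectory with $\det C\ne0$ converge exponentially to a flavor-symmetric point $(y_*,0)$. Suppose that $M(y_*)$ has eigenvalues $0<\kappa_-<\kappa_+$, and that $a_u^-a_d^-\ne0$. Then $|V|\to\mathbf 1$ if $a_u^-a_d^->0$, and $|V|\to V^{\rm rev}$ if $a_u^-a_d^-<0$. In both cases the six vanishing elements are asymptotic in modulus to nonzero multiples of $e^{-(\kappa_+-\kappa_-)\sigma}$, and $|J|$ to a nonzero multiple of its cube.*

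Exponential convergence gives condition (a) of (L). For (b) we use the structure of the flavor invariants$^{15}$. Every CP-odd polynomial invariant of two Hermitian $3\times3$ matrices is the determinant of their commutator times a CP-even polynomial invariant. The derivative of $\det C$ along the flow is CP-odd, so

$$\frac d{d\sigma}\det C=b(y,\delta)\det C,\tag{26}$$

with $b$ polynomial in $\delta$ and $C^1$ in $y$. The linear part of the flow gives $\dot C=-{\rm Tr}M(y)\,C+O(\delta^3)$. Comparing the terms of degree six in Eq. (26) then gives $b(y,0)=-3{\rm Tr}M(y)$. Consequently $b+3(\kappa_++\kappa_-)$ is integrable along the trajectory, which proves (b). Statement (L), with Eqs. (19) and (15), now gives (III).

Only two of the six stationary mixing matrices can therefore be reached in this way. If the off-diagonal entries of $M$ are positive, as in Eq. (10), the eigenvector of the smaller eigenvalue has components of opposite sign, and the limit is $V^{\rm rev}$.

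As an example, neglect $g_1$, $g_2$ and $E$. Add massless vector-like colored matter without Yukawa couplings, so that $dg_3^2/ds=-b_3g_3^4+\dots$ with $b_3>0$. Put $h_f=H_f/g_3^2$ and $d\sigma=g_3^2\,ds$. Up to terms of order $g_3^2$, the $h_f$ obey Eq. (2) with $G_u=G_d=\frac{16}3+b_3$. The stationary point is $g_3=0$, $x_u^*=x_d^*=(16+3b_3)/39$, and it is linearly stable at every loop order. At $g_3=0$ it attracts all positive $h_f$, by Eq. (7) without the lepton terms. By continuity it attracts any given positive $h_f(0)$ once $g_3(M_G)$ is small enough.

In this example $\kappa_-=2x_u^*$, $\kappa_+=4x_u^*$, and $g_3^2$ is asymptotic to a multiple of $e^{-b_3\sigma}$. For every CP-violating texture in this regime, $|V|\to V^{\rm rev}$ as $\mu\to0$, and the six small elements behave as

$$|V_{i\alpha}|\propto\alpha_3^{\,2(16+3b_3)/(39b_3)} .\tag{27}$$

The exponent receives no higher-loop correction.

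These results are asymptotic, and the MSSM exponent $\nu\simeq0.15$ is small. They do not change the numerical prediction for $m_t$, and Eq. (1) remains the appropriate approximation for the observed quarks. Textures with exactly two heavy generations, or with different heavy ranks in the up and down sectors, have not been treated. In the cases covered, the MSSM fixed point determines the mixing matrix together with the Yukawa couplings, and it selects the anti-diagonal matrix. The nearly diagonal CKM matrix that is observed must therefore come from the boundary conditions rather than from this fixed point.
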